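# Attainable reduced models for ferromagnetic thin films with periodic surface roughness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduced micromagnetic energy of a periodically rough film is described by a $2\times2$ exchange matrix $G$ and a $3\times3$ anisotropy matrix $N$. We determine which pairs occur. Apart from degenerate films that are invariant in one direction, they are exactly the positive definite pairs with $\operatorname{tr}N=1$ and $\operatorname{diag}(G,0)+N<I$. For films with parallel faces we compute the least mean square slope needed to produce a given anisotropy. For a perpendicular easy axis the threshold is $2$. We also show that parallel faces impose a further, logarithmic, restriction on the exchange matrix, and we find its sharp form in the limit of thin coatings.

## 1. Introduction

In a soft ferromagnet the preferred directions of magnetization are selected by the shape of the sample. A flat thin film keeps the magnetization in its plane [10], and a gently curved film keeps it tangent to the surface [5, 18]. Weak roughness perturbs this picture only slightly [16]. Strong roughness can change it completely, and this makes it possible to design magnetic properties by patterning a film made of a single material.

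The effective theory for this regime is due to Morini and Slastikov [13]. They proved that the micromagnetic energy of a film between two periodic graphs $\Gamma$-converges to a local two-dimensional energy, consisting of an exchange term and an anisotropy term. Using this model, Tretiakov, Morini, Vasylkevych and Slastikov [21] studied pyramidal profiles, partly numerically, and found that the easy axis can be turned in any direction, including the *perpendicular* one. These works compute the model of a given surface. Design calls for the converse. Which models can be obtained from some surface? How rough does the surface have to be? How much exchange stiffness is lost when the anisotropy is changed?

Our main result answers the first question. The attainable models form an explicit convex set, and one matrix inequality is the only link between exchange and anisotropy. It follows, for instance, that a perpendicular easy axis costs more than one third of the average exchange stiffness, and that this fraction is optimal.

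We then consider *parallel roughness*, which describes a layer of constant vertical thickness on a patterned substrate. Every positive definite anisotropy matrix $N$ of trace one is still attainable, and the infimum of the mean square slopes that produce it is $(N^{-1})_{33}-1$. However, parallel films cannot produce all pairs. As $N_{33}\to0$, their best isotropic stiffness tends to zero like $1/\log(1/N_{33})$, whereas general films can retain one half of the stiffness of the flat film.

In the theory of composites, questions of this kind are called $G$-closure problems [12]. Our matrix inequality is a thin film version of the Hashin–Shtrikman bounds involving two-point statistics; see [3, 12]. In dilute bulk composites such bounds are attained by networks of intersecting walls [20], and Huang [11] has related their attainment to stationary varifolds. These constructions are not available for a film. It meets each vertical line in a single interval, so inclined walls can be neither stacked nor made to cross.

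The main step of our proof shows that this restriction costs nothing. We decompose $N$ into three suitably chosen rank-one matrices. One is realized by inclined plates and the other two by narrow ribbons joining the plates. Two sign conditions ensure that the pieces fit together into a single graph. The logarithmic bound has a different origin: two independent currents in a film must cross, and the Jacobian that measures their crossings cannot concentrate on a very small set. For the sharp form we use an inequality of Astala, Iwaniec, Prause and Saksman [4]. The use of quasiconformal estimates to bound planar composites goes back to Nesi [15].

Section 2 describes the model and states the results, and Section 3 contains the proofs. The necessary conditions are derived in Section 3.1, and the tools for constructing films are collected in Section 3.2. Parallel profiles are constructed in Section 3.3 and general profiles in Section 3.4. The logarithmic bound is proved in Section 3.5.

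## 2. Setting of the problem and main results

We write $x=(x',x_3)$, identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}$, and denote the standard basis by $\mathbf e_1,\mathbf e_2,\mathbf e_3$. We set $\mathbb T=\mathbb R^2/\mathbb Z^2$ and denote by $\langle\cdot\rangle$ the mean of a periodic function of $x'$. Inequalities between symmetric matrices refer to their quadratic forms.

A *film* is a set
$$Y=\{x\in\mathbb T\times\mathbb R:\ f_1(x')<x_3<f_2(x')\},$$
where $f_1<f_2$ are Lipschitz functions on $\mathbb T$. It is *parallel* if $f_2-f_1$ is constant. It is *ridged* if it is invariant under all translations in some horizontal direction.

Let $\omega\subset\mathbb R^2$ be a bounded Lipschitz domain and let
$$V_\varepsilon=\{x:\ x'\in\omega,\ \varepsilon f_1(x'/\varepsilon)<x_3<\varepsilon f_2(x'/\varepsilon)\}.$$
The rescaled energy of $M\in H^1(V_\varepsilon;\mathbb S^2)$ is
$$\frac{d^2}{\varepsilon}\int_{V_\varepsilon}|\nabla M|^2+\frac1\varepsilon\int_{\mathbb R^3}|\nabla u|^2,\qquad \Delta u=\operatorname{div}(M\chi_{V_\varepsilon}).$$
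By [13, Theorem 2.1], these energies $\Gamma$-converge as $\varepsilon\to0$ to
$$E_0(m)=|Y|\int_\omega\Big(d^2\sum_{i=1}^3G\nabla m_i\cdot\nabla m_i+Nm\cdot m\Big)dx',\qquad m\in H^1(\omega;\mathbb S^2).$$
The *exchange matrix* $G=G(Y)$ is the symmetric matrix given by
$$G\xi\cdot\xi=\frac1{|Y|}\min_{\varphi\in H^1(Y)}\int_Y|\xi+\nabla\varphi|^2,\qquad\xi\in\mathbb R^2.\tag{2.1}$$
The *anisotropy matrix* $N=N(Y)$ is the symmetric part of $A_{\rm hom}/|Y|$, in the notation of [13]. We only need the following property, contained in [13, Proposition 3.14]: if $M\equiv p\in\mathbb S^2$, then
$$\frac1\varepsilon\int_{\mathbb R^3}|\nabla u|^2\to|\omega|\,|Y|\,Np\cdot p.\tag{2.2}$$

Up to a constant factor, the reduced model is therefore the pair $(G,N)$. For a flat film it is $(I,\mathbf e_3\otimes\mathbf e_3)$. If the smallest eigenvalue of $N$ is simple, its eigendirection is called the *easy axis*. We write $\widehat G$ for the $3\times3$ matrix $\operatorname{diag}(G,0)$.

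Our main theorem identifies the pairs that occur.

**Theorem 2.1.** *Let $G$ and $N$ be symmetric matrices of sizes $2$ and $3$. There is a film $Y$, not ridged, with $G(Y)=G$ and $N(Y)=N$ if and only if*
$$G>0,\qquad N>0,\qquad\operatorname{tr}N=1,\qquad\widehat G+N<I.\tag{2.3}$$
*Its profiles can be chosen smooth. The closure of the set of pairs of all films, ridged or not, is*
$$\mathcal K=\{(G,N):\ G\ge0,\ N\ge0,\ \operatorname{tr}N=1,\ \widehat G+N\le I\}.$$

In particular, we obtain the exact cost of perpendicular anisotropy in terms of exchange stiffness.

**Corollary 2.2.** *A symmetric matrix with eigenvalues $g_1\ge g_2>0$ is the exchange matrix of a film with easy axis $\mathbf e_3$ if and only if $2g_1+g_2<2$. Such films satisfy $\frac12\operatorname{tr}G<\frac23$, and the constant is optimal.*

We measure the roughness of a parallel film by its mean square slope $s(Y)=\langle|\nabla f_1|^2\rangle$. The next two statements allow any thickness.

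**Theorem 2.3.** *Every $N>0$ with $\operatorname{tr}N=1$ is the anisotropy matrix of a smooth parallel film, and*
$$\inf\{s(Y):\ Y\text{ parallel},\ N(Y)=N\}=(N^{-1})_{33}-1.$$

**Corollary 2.4.** *Let a line make the angle $\vartheta\in[0,\pi/2]$ with $\mathbf e_3$. It is the easy axis of a parallel film with $s(Y)\le s_0$ if and only if $s_0>s_*(\vartheta)$, where*
$$s_*(\vartheta)=\begin{cases}2&\text{if }\tan\vartheta\le1/\sqrt2,\\ \cos^2\vartheta+\sqrt2\,\sin2\vartheta&\text{otherwise.}\end{cases}$$

Thus a parallel film whose inclination never exceeds $\arctan\sqrt2\approx54.7^\circ$ cannot have a perpendicular easy axis.

The last theorem shows that large variations of thickness are unavoidable in Theorem 2.1. For smooth $f$, the pair of the film $\{f<x_3<f+a\}$ has a limit as $a\to0$ (Lemma 3.3). Let $\mathcal S_{\rm par}$ be the closure of the set of these limits.

**Theorem 2.5.**

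i) *(Arbitrary thickness) There is a universal constant $C$ such that every film satisfies*
$$\log\frac1{N_{33}}\le C\kappa\operatorname{tr}G^{-1},\qquad\text{where }\kappa=\frac{\max(f_2-f_1)}{\langle f_2-f_1\rangle}.$$

ii) *(Thin coatings) Every $(G,N)\in\mathcal S_{\rm par}$ with $G>0$ satisfies*
$$N_{33}\ge\exp\big(2-\operatorname{tr}G^{-1}\big).\tag{2.4}$$
*For $g>0$ and $0<n\le1$, the pair $\big(gI,\operatorname{diag}(\frac{1-n}2,\frac{1-n}2,n)\big)$ belongs to $\mathcal S_{\rm par}$ if and only if*
$$g\le\frac{2}{2+\log(1/n)}.$$

Parallel films have $\kappa=1$, so part ii) shows that the logarithm in part i) is optimal. We do not know whether (2.4) itself holds for parallel films of every thickness.

## 3. Proofs

We first derive the restrictions on $(G,N)$. We then reduce the construction of films to the construction of finite laminates, which we carry out for parallel and for general profiles. The proof of Theorem 2.5 comes last. The letter $C$ denotes constants that may differ between occurrences.

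### 3.1. Study of the cell problems: necessary conditions

Let $\mathbb P$ be the $L^2$-orthogonal projection onto gradient fields. Both in Euclidean space and on $\mathbb T\times\mathbb R$ it is the Fourier multiplier with symbol $k\otimes k/|k|^2$. For $p\in\mathbb R^3$ define $u_p$ on $\mathbb T\times\mathbb R$ by $\nabla u_p=\mathbb P(\chi_Yp)$. Thus
$$\int_{\mathbb T\times\mathbb R}\nabla u_p\cdot\nabla\varphi=\int_Yp\cdot\nabla\varphi\qquad\text{whenever }\nabla\varphi\in L^2(\mathbb T\times\mathbb R).\tag{3.1}$$
The first lemma expresses $N$ through this cell problem and recovers the classical trace rule for demagnetizing tensors.

**Lemma 3.1.** *We have $|Y|\,Np\cdot p=\|\nabla u_p\|_2^2$ and $\operatorname{tr}N=1$.*

*Proof.* After a dilation, the left side of (2.2) becomes $\varepsilon^2\|\mathbb P(\phi(\varepsilon x')F)\|^2_{L^2(\mathbb R^3)}$, where $\phi=\chi_\omega$ and $F$ is the periodic extension of $\chi_Yp$. We claim that it tends to $\|\phi\|_2^2\|\mathbb PF\|^2_{L^2(\mathbb T\times\mathbb R)}$.

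For any $\phi\in L^2(\mathbb R^2)$ and any periodic $F$ with $\int|F|^2dx_3$ bounded, the Riemann–Lebesgue lemma gives
$$\varepsilon\|\phi(\varepsilon x')F\|_{L^2(\mathbb R^3)}\to\|\phi\|_2\|F\|_{L^2(\mathbb T\times\mathbb R)}.$$
Since $\|\mathbb P\|\le1$, it is enough to prove the claim when $\hat\phi$ has compact support and $F$ is a finite sum $\sum e^{ik'\cdot x'}F_{k'}(x_3)$. For small $\varepsilon$, the terms of $\phi(\varepsilon x')F$ then have disjoint Fourier supports, within distance $C\varepsilon$ of the lines $\{k'\}\times\mathbb R$. The symbol of $\mathbb P$ is bounded and continuous away from the origin, so the claim follows by dominated convergence.

The symbol has trace one, so Plancherel's theorem gives $|Y|\operatorname{tr}N=\|\chi_Y\|_2^2=|Y|$. ∎

**Proposition 3.2.** *Every film satisfies $(G,N)\in\mathcal K$, $G>0$ and $N_{33}>0$. It satisfies (2.3) if and only if it is not ridged.*

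*Proof.* If $G\xi\cdot\xi=0$, then $\xi\cdot x'+\varphi$ is constant on the connected periodic extension of $Y$, for some periodic $\varphi$. Hence $\xi=0$.

Next, $Np\cdot p=0$ is equivalent to $\partial_p\chi_Y=0$, which forces $p$ to be horizontal. Hence $N_{33}>0$, and $N>0$ exactly when $Y$ is not ridged.

Taking $\xi=p'$ and $\varphi=p_3x_3-u_p$ in (2.1), we obtain
$$|Y|\,\widehat Gp\cdot p\le\int_Y|p-\nabla u_p|^2\le\int_{\mathbb T\times\mathbb R}|\chi_Yp-\nabla u_p|^2=|Y|\,(|p|^2-Np\cdot p).$$
Thus $(G,N)\in\mathcal K$. Suppose that equality holds for some $p\ne0$. Then $\nabla u_p=0$ outside $Y$, and we must show that $Y$ is ridged.

If $p$ is horizontal, then (3.1) and periodicity give
$$\|\nabla u_p\|_2^2=\int_Y\partial_pu_p=\int_{\mathbb T\times\mathbb R}\partial_pu_p=0,$$
so $Y$ is ridged.

If $p_3\ne0$, we use the identity $\partial_p\nabla u_{\mathbf e_1}=\partial_1\nabla u_p$. It shows that outside $\overline Y$ the field $\nabla u_{\mathbf e_1}$ is locally constant in the direction $p$. Being square integrable, it vanishes for large $|x_3|$. Being harmonic, it then vanishes in both components of the complement of $\overline Y$. The previous argument now applies to $\mathbf e_1$. ∎

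### 3.2. Study of thin shells

For a periodic, symmetric, uniformly elliptic matrix field $\sigma$ in the plane, set
$$\sigma^{\rm hom}\xi\cdot\xi=\min_{\phi\in H^1(\mathbb T)}\langle\sigma(\xi+\nabla\phi)\cdot(\xi+\nabla\phi)\rangle.$$
A *shell* is a pair $S=(f,h)$ of smooth functions on $\mathbb T$ with $h>0$ and $\langle h\rangle=1$. It is *parallel* if $h\equiv1$. With $\nu(q)=(-q,1)/\sqrt{1+|q|^2}$ we define
$$\sigma_S=h\,(I+\nabla f\otimes\nabla f)^{-1},\qquad G(S)=\sigma_S^{\rm hom},$$
$$N(S)=\langle h\,\nu(\nabla f)\otimes\nu(\nabla f)\rangle,\qquad s(S)=\langle|\nabla f|^2\rangle.$$
The dual variational principle [12] reads
$$G(S)^{-1}\xi\cdot\xi=\min\Big\{\Big\langle\frac{|X|^2+(\nabla f\cdot X)^2}{h}\Big\rangle:\ X\in L^2(\mathbb T;\mathbb R^2),\ \operatorname{div}X=0,\ \langle X\rangle=\xi\Big\}.\tag{3.2}$$

Shells describe the films $Y_t(S)=\{f<x_3<f+th\}$ for small $t$. This is the analogue, for the cell problems, of the limits in [5, 18].

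**Lemma 3.3.** *As $t\to0$, we have $G(Y_t(S))\to G(S)$ and $N(Y_t(S))\to N(S)$, uniformly on every $C^2$-compact set of shells. For fixed $t$, both matrices depend continuously on $S$ in the $C^2$ norm.*

*Proof.* Put $x_3=f+thz$ with $0<z<1$, and $q_z=\nabla f+tz\nabla h$. Since $|Y_t|=t$, formula (2.1) becomes
$$G(Y_t)\xi\cdot\xi=\min_\varphi\int_0^1\big\langle h\big(|\xi+\nabla_{x'}\varphi-\zeta q_z|^2+\zeta^2\big)\big\rangle\,dz,\qquad\zeta=\frac{\partial_z\varphi}{th}.$$
This formula and Lemma 3.1 give the continuity. For the uniform convergence we let the shell depend on $t$ and converge in $C^2$ to a shell $S$.

We have
$$\min_{\zeta\in\mathbb R}\big(|y-\zeta q|^2+\zeta^2\big)=(I+q\otimes q)^{-1}y\cdot y.$$
Applying this for each $z$ gives $\liminf G(Y_t)\xi\cdot\xi\ge G(S)\xi\cdot\xi$. For the opposite inequality take $\varphi=\phi+thz\zeta_0$. Here $\phi$ is the smooth minimizer for $\sigma_S$, and $\zeta_0(x')$ is the optimal $\zeta$ for $y=\xi+\nabla\phi$ and the slope of $S$.

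To treat $N$, write $\nu=\nu(\nabla f)$ and let $X'(x')$ be the horizontal part of $p-(p\cdot\nu)\nu$. The field $X=(X',X'\cdot q_z)$ is tangent to both faces of $Y_t$, and
$$p-X=(p\cdot\nu)\nu+O(t),\qquad\operatorname{div}X=\operatorname{div}X'+X'\cdot\nabla h/h=O(1).$$
Normalize $u_p$ to have mean zero in a fixed slab containing the films. The Poincaré inequality and the Sobolev inequality on vertical segments give
$$\Big|\int_{Y_t}X\cdot\nabla u_p\Big|\le C\int_{Y_t}|u_p|\le Ct\|\nabla u_p\|_2.$$
By (3.1), $\|\nabla u_p\|_2\le\|p-X\|_{L^2(Y_t)}+Ct$. Hence every limit point of $N(Y_t)$ is at most $N(S)$. Both matrices have trace one, so they coincide. ∎

Given $l\in\mathbb Z^2\setminus\{0\}$, we express $G>0$ in an orthonormal basis whose first vector is $l/|l|$, and set
$$L(G)=\Big(\frac1{G_{11}},\frac{G_{12}}{G_{11}},\frac{\det G}{G_{11}}\Big).$$
This map is a homeomorphism onto $(0,\infty)\times\mathbb R\times(0,\infty)$. We use two classical facts [2, 12].

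- If $\sigma$ depends only on $l\cdot x'$, then $L(\sigma^{\rm hom})=\langle L(\sigma)\rangle$.
- If $\sigma(x',y)$ is smooth, uniformly elliptic and periodic in both variables, then as $k\to\infty$ the homogenized matrix of $\sigma(x',kx')$ tends to that of $x'\mapsto\sigma(x',\cdot)^{\rm hom}$.

They allow us to form convex combinations of the quantities $\Psi(S)=(L(G(S)),N(S),s(S))$.

**Lemma 3.4.** *Let $S_0,\dots,S_m$ be shells and let $\eta>0$. There are shells $S_\lambda$, depending continuously in $C^2$ on the probability vector $\lambda=(\lambda_0,\dots,\lambda_m)$, such that*
$$\Big|\Psi(S_\lambda)-\sum\lambda_i\Psi(S_i)\Big|<\eta\qquad\text{for all }\lambda.$$
*They are parallel if all the $S_i$ are.*

*Proof.* Divide $\mathbb R/\mathbb Z$ into consecutive intervals of lengths $\lambda_i$, mollify their characteristic functions at scale $\rho$, and evaluate at $l\cdot x'$. This gives a smooth partition of unity $(\chi_i)$ on $\mathbb T$. Writing $S_i=(f^i,h^i)$, define
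$$f_k=\frac1k\sum_i\chi_i(x')f^i(kx'),\qquad h_k=c_k\sum_i\chi_i(x')h^i(kx'),$$
where $c_k\to1$ is chosen so that $\langle h_k\rangle=1$.

For each $x'$, the combination $S(x')=\sum\chi_i(x')S_i$ is a shell, and $\nabla f_k=\sum\chi_i\,(\nabla f^i)(kx')+O(1/k)$. The two facts above and the Riemann–Lebesgue lemma give
$$\Psi(f_k,h_k)\to\langle\Psi(S(\cdot))\rangle.$$
For fixed $\rho$, the maps $\lambda\mapsto(\nabla f_k,h_k)\in L^\infty$ are Lipschitz uniformly in $k$. Hence the convergence is uniform in $\lambda$. Finally, $S(x')=S_i$ on a set of measure at least $\lambda_i-C\rho$, and $\Psi$ is bounded on the convex hull of the $S_i$. It suffices to take $\rho$ small and then $k$ large. ∎

Let $\mathcal S$ be the closure of the set of pairs $(G(S),N(S))$. By Lemma 3.3, the corresponding closure for parallel shells is $\mathcal S_{\rm par}$. A first consequence of Lemma 3.4 is that the stiffness can always be lowered.

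**Lemma 3.5.** *If $(G_0,N)\in\mathcal S$ and $0<G\le G_0$, then $(G,N)\in\mathcal S$. The same holds for $\mathcal S_{\rm par}$.*

*Proof.* The parallel shell $S^K=(K\sin(2\pi l\cdot x'),1)$ satisfies $L(G(S^K))=(1+s(S^K),0,1)$. Given a shell $S$ and $r>0$, combine $S$ with $S^K$, giving $S^K$ the weight $r/s(S^K)$, and let $K\to\infty$. In the limit $N(S)$ is unchanged and $L(G(S))$ increases by $(r,0,0)$. This means that $G(S)^{-1}$ increases by $r\,l\otimes l/|l|^2$.

By continuity, this operation maps $\mathcal S\cap\{G>0\}$ into itself, and likewise for $\mathcal S_{\rm par}$. Since rational directions are dense, we may add any nonnegative rank-one matrix to $G_0^{-1}$. Two such steps give $G^{-1}$. ∎

A second consequence turns approximation into exact attainment.

**Lemma 3.6.** *Let $\Phi$ stand either for $(L(G),N)$ or for $N$, with values in the affine space defined by $\operatorname{tr}N=1$. Suppose that $\Phi(S_0),\dots,\Phi(S_m)$ are the vertices of a simplex of full dimension. Let $z$ be an interior point of this simplex and let $\eta>0$. Then there is a smooth film with $\Phi(Y)=z$ and $s(Y)\le\max_i s(S_i)+\eta$. It is parallel if all the $S_i$ are.*

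*Proof.* We may assume that the closed ball $B$ of centre $z$ and radius $2\eta$ lies in the simplex. For $y\in B$ let $\lambda(y)$ be its barycentric coordinates, and put $F(y)=\Phi(Y_t(S_{\lambda(y)}))$. By Lemmas 3.3 and 3.4, for small $t$ the map $F$ is continuous and $|F(y)-y|\le2\eta$. Brouwer's theorem gives a fixed point of $y\mapsto z+y-F(y)$ in $B$, and at this point $F(y)=z$. The bound on $s$ follows from Lemma 3.4. ∎

We will build shells by laminating the slope together with the test currents in (3.2).

**Definition 3.7.** A *state* is a pair $(q,J)$ with $q\in\mathbb R^2$ and $J$ a $2\times2$ matrix. Its *lift* is the linear map $j:\mathbb R^2\to\mathbb R^3$ given by $j\xi=(J\xi,\,q\cdot J\xi)$. Two states $(q,J)$ and $(\tilde q,\tilde J)$ are *compatible* if, for some $\mathbf t\in\mathbb R^2\setminus\{0\}$,
$$(q-\tilde q)\cdot\mathbf t=0,\qquad\operatorname{range}(J-\tilde J)\subset\mathbb R\mathbf t.$$
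A *laminate* is a probability measure obtained from a Dirac mass by finitely many splittings. Each splitting replaces an atom by two compatible atoms with the same total mass and barycentre.

**Lemma 3.8.** *Let $\sum\lambda_i\delta_{(q_i,J_i)}$ be a laminate with distinct atoms, with lifts $j_i$, and with barycentre $(0,I)$. Let $h_i\ge0$ satisfy $\sum\lambda_ih_i=1$, and assume that $J_i=0$ whenever $h_i=0$. Define symmetric matrices $N$ and $R$ by*
$$N=\sum\lambda_ih_i\,\nu(q_i)\otimes\nu(q_i),\qquad R\xi\cdot\xi=\sum_{h_i>0}\frac{\lambda_i}{h_i}|j_i\xi|^2.$$
*Then there are shells $S_k$ such that*
$$N(S_k)\to N,\qquad s(S_k)\to\sum\lambda_i|q_i|^2,\qquad G(S_k)^{-1}\le R+o(1)I.$$
*Moreover, $(G,N)\in\mathcal S$ whenever $0<G\le R^{-1}$. If all $h_i=1$, the shells are parallel and $(G,N)\in\mathcal S_{\rm par}$.*

*Proof.* Replacing $h_i$ by $(h_i+\eta)/(1+\eta)$ and using a diagonal argument, we may assume that all $h_i>0$.

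Identify $(q,J)$ with the $3\times2$ matrix with rows $q$, $(J\mathbf e_1)^\perp$, $(J\mathbf e_2)^\perp$. Compatibility then means that the difference has rank at most one, so our measure is a laminate of finite order in the usual sense. For such a laminate $\sum\lambda_i\delta_{A_i}$ with barycentre $A$, and for every small $\delta>0$, there is a Lipschitz map on the unit square that equals $Ax'$ on the boundary and whose gradient is within $\delta$ of $A_i$ on a set of measure $\lambda_i$, for each $i$ [14, Lemma 3.2].

We extend the gradient periodically and mollify. This gives smooth periodic functions $f^k$ and smooth periodic matrix fields $J^k$ with divergence-free columns and mean $I$. The fields $(\nabla f^k,J^k)$ are uniformly bounded, and their distributions converge to the laminate.

Choose a smooth function $H>0$ with $H(q_i,J_i)=h_i$, taking $H\equiv1$ if all $h_i=1$. Let $S_k=(f^k,h^k)$, where $h^k$ is $H(\nabla f^k,J^k)$ divided by its mean. The first two limits are immediate, and the inequality follows from (3.2) with $X=J^k\xi$.

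If $0<G<R^{-1}$, then $G\le G(S_k)$ for large $k$. The remaining assertions follow from Lemma 3.5, since $\mathcal S$ and $\mathcal S_{\rm par}$ are closed. ∎

### 3.3. Construction of the films: the case of parallel profiles

The lower bound on the slope comes from one test function. For the upper bound three facets suffice, and we select them by a rank-one decomposition of the type used in [19].

*Proof of Theorem 2.3.* Let $Y=\{f<x_3<f+a\}$. The function $\varphi=\min\{(x_3-f)_+,a\}$ has gradient $\chi_Y(-\nabla f,1)$. Inserting it in (3.1) and using the Cauchy–Schwarz inequality, we find
$$p_3^2\le(1+s(Y))\,N(Y)p\cdot p\qquad\text{for all }p\in\mathbb R^3.\tag{3.3}$$
If $N(Y)=N$, the choice $p=b:=N^{-1}\mathbf e_3$ gives $1+s(Y)\ge(N^{-1})_{33}$.

Conversely, let $B$ be the symmetric matrix of the quadratic form $x\mapsto(x\cdot b)x_3-|x|^2$. Then
$$\operatorname{tr}(N^{1/2}BN^{1/2})=Nb\cdot\mathbf e_3-\operatorname{tr}N=0.$$
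Hence $N^{1/2}BN^{1/2}$ has zero diagonal in some orthonormal basis $w_1,w_2,w_3$. Write $N^{1/2}w_i=\sqrt{m_i}\,n_i$ with $|n_i|=1$. Then
$$N=\sum m_i\,n_i\otimes n_i,\qquad\sum m_i=1,\qquad(n_i\cdot b)(n_i\cdot\mathbf e_3)=1.$$
We may therefore define $q_i$ by $(-q_i,1)=(n_i\cdot b)n_i$, and we obtain
$$\sum m_i(-q_i,1)=Nb=\mathbf e_3,\qquad\sum m_i(1+|q_i|^2)=Nb\cdot b=(N^{-1})_{33}.$$

States with the same $J$ are always compatible. Hence $\sum m_i\delta_{(q_i,I)}$ is a laminate with barycentre $(0,I)$. Lemma 3.8 gives parallel shells with $N(S_k)\to N$ and $s(S_k)\to(N^{-1})_{33}-1$. To conclude, we apply this construction to the vertices of an arbitrarily small simplex of trace-one matrices containing $N$ in its interior, and use Lemma 3.6. ∎

*Proof of Corollary 2.4.* For $0<\mu<1/3$ put
$$F(\mu)=\frac{\cos^2\vartheta}{\mu}+\frac{\sin^2\vartheta}{1-2\mu}.$$
If $\tan\vartheta\le1/\sqrt2$, then $F$ decreases strictly to $3$. Otherwise its infimum is $(\sqrt2\cos\vartheta+\sin\vartheta)^2$. In both cases $\inf F=1+s_*(\vartheta)$.

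Suppose that a parallel film has the given easy axis. If $\vartheta=\pi/2$, then $s(Y)>0=s_*(\vartheta)$, because a flat film has no easy axis. If $\vartheta<\pi/2$, the smallest eigenvalue $\mu$ of $N$ is positive by (3.3). Since it is simple, $\mu<1/3$ and the other eigenvalues are less than $1-2\mu$. Thus
$$1+s(Y)\ge(N^{-1})_{33}\ge F(\mu).$$
The second inequality is strict if $\vartheta>0$, and $F(\mu)>3$ if $\vartheta=0$. Hence $s(Y)>s_*(\vartheta)$.

Conversely, let $N$ have eigenvalues $\mu$, $\mu+\eta$ and $1-2\mu-\eta$, with the first eigenvector along the given line and the second horizontal. Then $(N^{-1})_{33}\to F(\mu)$ as $\eta\downarrow0$, and Theorem 2.3 applies. ∎

### 3.4. Construction of the films: the general case

The next lemma gives a condition under which a current flowing in a fixed direction $\tau$ can be added to a state by one lamination.

**Lemma 3.9.** *Let $(q,J)$ be a state with lift $j$ and with $J$ invertible. Let $\tau\in\mathbb R^3$ and $\ell\in\mathbb R^2$ satisfy*
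$$\gamma:=\ell\cdot J^{-1}\tau'>0,$$
*and put $\lambda=1/(1+\gamma)$. Then there is $\tilde q$ with $\tilde q\cdot\tau'=\tau\cdot\mathbf e_3$ such that the states*
$$\Big(q,\frac J\lambda\Big)\qquad\text{and}\qquad\Big(\tilde q,\frac{\tau'\otimes\ell}{1-\lambda}\Big)$$
*are compatible. Their mean with weights $\lambda$ and $1-\lambda$ has lift $j+\tau\otimes\ell$, and its matrix $J+\tau'\otimes\ell$ is invertible.*

*Proof.* The matrix $D=J/\lambda-\tau'\otimes\ell/(1-\lambda)$ annihilates $J^{-1}\tau'$. Since $\gamma\ne0$, the vectors $J^{-1}\tau'$ and $\ell^\perp$ form a basis. Thus the range of $D$ is spanned by $\mathbf t=J\ell^\perp$, and $\mathbf t$ is independent of $\tau'$. We can therefore define $\tilde q$ by
$$\tilde q\cdot\mathbf t=q\cdot\mathbf t,\qquad\tilde q\cdot\tau'=\tau\cdot\mathbf e_3,$$
and the two states are compatible.

Their lifts are $j/\lambda$ and $\tau\otimes\ell/(1-\lambda)$. The lift is affine on the segment joining them, because $(q-\tilde q)\cdot D\xi=0$ for all $\xi$. Finally, $\det(J+\tau'\otimes\ell)=(1+\gamma)\det J$. ∎

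We can now carry out the main construction.

**Proposition 3.10.** *Every pair $(G,N)$ satisfying (2.3) belongs to $\mathcal S$.*

*Proof.* Set
$$T=I-N>0,\qquad v=T\mathbf e_3,\qquad W=\{p\in\mathbb R^3:\ p\cdot v=0\}.$$
The map $T^{-1}$ sends $\mathbb R^2$ onto $W$. Also $\mathbf e_3\notin W$, since $v_3>0$.

*Step 1: decomposition of $N$.* Choose a horizontal unit vector $\tau_2\in W$ and a unit vector $n_2\in W$ orthogonal to it. Define $m_0>0$ and a unit vector $n_0$ by
$$m_0\,n_0\otimes n_0=\frac{Nv\otimes Nv}{Nv\cdot v}.$$
By the Cauchy–Schwarz inequality, $N-m_0n_0\otimes n_0$ is nonnegative with kernel $\mathbb Rv$. Subtract from it the largest multiple of $n_2\otimes n_2$ that leaves it nonnegative. The remainder has rank one, so
$$N=\sum_{i=0}^2m_i\,n_i\otimes n_i,\qquad m_i>0,\qquad\sum m_i=1,$$
where $n_1\in W$ is a unit vector not parallel to $n_2$. Let $\tau_1\in W$ be a unit vector orthogonal to $n_1$.

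We have $Nv\cdot v>0$. We also have $Nv\cdot\mathbf e_3=(NT)_{33}>0$, since $N$ and $T$ are commuting positive definite matrices. Therefore
$$n_0\notin W,\qquad n_0\cdot\mathbf e_3\ne0.\tag{3.4}$$

*Step 2: the currents.* For $\xi\in\mathbb R^2$ we write $p=T^{-1}\xi\in W$ and define
$$j_i\xi=m_i\big(p-(p\cdot n_i)n_i\big),\qquad J_i\xi=(j_i\xi)'.$$
Then $j_i\xi\cdot p=|j_i\xi|^2/m_i$, and
$$\sum_ij_i\xi=Tp=\xi,\qquad\sum_i\frac{|j_i\xi|^2}{m_i}=T^{-1}\xi\cdot\xi.\tag{3.5}$$
For $i=1,2$ the vectors $n_i,\tau_i$ form an orthonormal basis of $W$. Hence
$$j_i\xi=m_i(p\cdot\tau_i)\tau_i\qquad(i=1,2),$$
so these two maps have the form $\tau_i\otimes\ell_i$.

The matrix $J_0$ is invertible. Indeed, if $J_0\xi=0$, then $j_0\xi$ is vertical and orthogonal to $n_0$, so it vanishes by (3.4). Then $p\in W\cap\mathbb Rn_0=\{0\}$. Moreover, $j_0$ is the lift of $(q_0,J_0)$, where $q_0$ is defined by $\nu(q_0)=\pm n_0$.

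*Step 3: the sign conditions.* We show that Lemma 3.9 allows us to add first $j_1$ and then $j_2$ to the state $(q_0,J_0)$.

For the first addition take $\xi=J_0^{-1}\tau_1'$, so that $\gamma=m_1\,p\cdot\tau_1$. Put $c=\tau_1\cdot\mathbf e_3$ and $\Pi=I-n_0\otimes n_0$. Since $\tau_2$ is horizontal, the vertical component of the first identity in (3.5) says that
$$m_0\,\Pi w\cdot\mathbf e_3=-m_1(w\cdot\tau_1)\,c\qquad\text{for all }w\in W.\tag{3.6}$$
Taking $w=p$, we see that $j_0\xi$ has vertical component $-\gamma c$. Its horizontal part is $\tau_1'$, so
$$j_0\xi=\tau_1-(1+\gamma)c\,\mathbf e_3.\tag{3.7}$$

If $c=0$, then $\gamma=m_1\,p\cdot j_0\xi=m_1/m_0>0$. If $c\ne0$, we apply $\Pi$ to (3.7), take vertical components, and use (3.6) with $w=\tau_1$. Since $\Pi j_0\xi=j_0\xi$, this gives
$$-\gamma c=-\frac{m_1}{m_0}c-(1+\gamma)c\,\big(1-(n_0\cdot\mathbf e_3)^2\big).$$
Equivalently,
$$(1+\gamma)(n_0\cdot\mathbf e_3)^2=1+\frac{m_1}{m_0},$$
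and again $\gamma>0$. Lemma 3.9 thus produces a state with lift $j_0+j_1$ and invertible matrix $J_0+J_1$.

For the second addition take $\xi=(J_0+J_1)^{-1}\tau_2$. By (3.5), $j_0+j_1$ has horizontal values, so $(j_0+j_1)\xi=\tau_2$. Hence
$$\gamma=m_2\,p\cdot\tau_2=m_2\Big(\frac{|j_0\xi|^2}{m_0}+\frac{|j_1\xi|^2}{m_1}\Big)>0.$$
The resulting state has lift $j_0+j_1+j_2$. By (3.5) it is $(0,I)$.

Compatibility is preserved when both matrices are multiplied by the same number. Reading the two additions backwards, we therefore obtain a laminate with barycentre $(0,I)$ of the form
$$\mu_0\delta_{(q_0,J_0/\mu_0)}+\sum_{i=1}^2\mu_i\delta_{(\tilde q_i,J_i/\mu_i)},\qquad\mu_i>0,\qquad\tilde q_i\cdot\tau_i'=\tau_i\cdot\mathbf e_3.$$

*Step 4: the ribbons.* Let $i\in\{1,2\}$. Since $\tau_i$ is not vertical, there are non-horizontal unit vectors $\tilde n_i\perp\tau_i$ arbitrarily close to $n_i$. Define $q_i$ by $\nu(q_i)=\pm\tilde n_i$, so that $q_i\cdot\tau_i'=\tau_i\cdot\mathbf e_3$. Split the $i$-th atom, with equal weights, into
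$$(q_i,\,2J_i/\mu_i)\qquad\text{and}\qquad(2\tilde q_i-q_i,\,0).$$
These states are compatible, with $\mathbf t=\tau_i'$.

The new laminate has atoms $(q_i,J_i/\lambda_i)$ of mass $\lambda_i$, where $\lambda_0=\mu_0$ and $\lambda_i=\mu_i/2$ for $i=1,2$. These are distinct, because the $J_i$ have different kernels. All other atoms have zero matrix. We assign $h_i=m_i/\lambda_i$ to the first three atoms and $h=0$ to the others.

By (3.5), the matrices in Lemma 3.8 are
$$\widetilde N=m_0\,n_0\otimes n_0+\sum_{i=1}^2m_i\,\tilde n_i\otimes\tilde n_i,\qquad R\xi\cdot\xi=T^{-1}\xi\cdot\xi.$$
For $p=T^{-1}\xi$ we have $p'=R\xi$. Thus $\widehat G\le T$ gives $GR\xi\cdot R\xi\le Tp\cdot p=R\xi\cdot\xi$, that is, $G\le R^{-1}$. By Lemma 3.8, $(G,\widetilde N)\in\mathcal S$. Letting $\tilde n_i\to n_i$ completes the proof. ∎

*Proof of Theorem 2.1.* Necessity is contained in Proposition 3.2. Conversely, in the coordinates $(L(G),N)$ the conditions (2.3) define an open subset of the affine space $\operatorname{tr}N=1$. By Proposition 3.10, the values taken by shells are dense in it. Each of its points is therefore interior to a simplex whose vertices are values of shells, and Lemma 3.6 realizes it by a smooth film. This film is not ridged, since $N>0$.

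Finally, $\mathcal K$ is closed and contains the pairs of all films. The pairs satisfying (2.3) are dense in $\mathcal K$, as one sees by taking convex combinations with $(I/3,I/3)$. ∎

*Proof of Corollary 2.2.* We use horizontal axes in which $G=\operatorname{diag}(g_1,g_2)$. Every film satisfies $g_i\le1-N_{ii}$, and so
$$2g_1+g_2\le2-N_{11}+N_{33}.$$
The right side is less than $2$ if $\mathbf e_3$ is the easy axis.

Conversely, if $2g_1+g_2<2$, then $g_1<1$ and $g_1+g_2<4/3$. We can thus choose $a_3$ with
$$\max\{0,g_1+g_2-1\}<a_3<\min\{1-g_1,1/3\}.$$
Since $2a_3<1-a_3<2-g_1-g_2$, there are $a_i\in(a_3,1-g_i)$, $i=1,2$, with $a_1+a_2=1-a_3$. Theorem 2.1 applies to $N=\operatorname{diag}(a_1,a_2,a_3)$. Taking $g_1=g_2\uparrow2/3$ proves the optimality of the constant. ∎

### 3.5. Study of the exchange stiffness: the logarithmic bound

We start with the sharp statement. It uses two results on maps $w$ of the unit disc $B$ with $w-\mathrm{id}\in H^1_0(B;\mathbb R^2)$.

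- If the components of $w$ solve $\operatorname{div}(A\nabla w^i)=0$, with $A$ symmetric, bounded and uniformly elliptic, then $w$ is a homeomorphism of $\overline B$ onto itself (Alessandrini and Nesi [1]).
- If $w$ is a homeomorphism of $B$ onto itself and $\alpha$ denotes the operator norm of $\nabla w$, then by [4, Corollary 1.7]
$$\int_B(1+2\log\alpha)\det\nabla w\le\int_B\alpha^2.\tag{3.8}$$

*Proof of Theorem 2.5 ii).* It suffices to prove (2.4) for a parallel shell $(f,1)$. Put
$$A=I+\nabla^\perp f\otimes\nabla^\perp f,\qquad\rho=(1+|\nabla f|^2)^{-1}.$$
Then $N_{33}=\langle\rho\rangle$. Writing the currents in (3.2) as rotated gradients gives $\operatorname{tr}G^{-1}=\operatorname{tr}A^{\rm hom}$.

Let $w_k$ solve $\operatorname{div}(A(kx')\nabla w_k^i)=0$ in $B$, with $w_k=\mathrm{id}$ on $\partial B$. By periodic homogenization, the average over $B$ of
$$\mathcal E_k=\sum_iA(kx')\nabla w_k^i\cdot\nabla w_k^i$$
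tends to $\operatorname{tr}A^{\rm hom}$. The map $w_k$ is a smooth orientation-preserving homeomorphism. Hence the singular values $\alpha\ge\beta$ of $\nabla w_k$ satisfy $\alpha\beta=\det\nabla w_k$, and this function has average one. For $c>0$ and $\rho_k=\rho(kx')$ we have
$$\mathcal E_k+c^2\rho_k\ge\alpha^2+\frac{\beta^2}{\rho_k}+c^2\rho_k\ge\alpha^2+2c\beta\ge\alpha^2+2\alpha\beta\Big(1+\log\frac c\alpha\Big).$$
We average, use (3.8), and let $k\to\infty$. The result is
$$\operatorname{tr}G^{-1}+c^2N_{33}\ge3+2\log c.$$
The choice $c^2=1/N_{33}$ gives (2.4), and with it the necessity of the bound on $g$.

For sufficiency we use a staircase laminate in the sense of Faraco [9], which imitates Schulgasser's radial assemblage [17]. The case $n=1$ follows from Lemma 3.5 applied to the flat shell. For $n<1$, fix $M\in\mathbb N$ and put $r=n^{-1/(2M)}$. Keeping $q=0$, perform for $t=1,r,\dots,r^{M-1}$ the splittings
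$$tI=\tfrac1r\operatorname{diag}(rt,t)+\big(1-\tfrac1r\big)\operatorname{diag}(0,t),\qquad\operatorname{diag}(rt,t)=\tfrac1r\,(rtI)+\big(1-\tfrac1r\big)\operatorname{diag}(rt,0).$$
The last multiple of the identity is $n^{-1/2}I$ and has mass $n$. The atoms $\operatorname{diag}(0,t)$ have masses $t^{-2}(1-1/r)$, and the atoms $\operatorname{diag}(rt,0)$ have masses $r$ times smaller.

Split each atom of the first family equally into two with slopes $\pm K\mathbf e_1$, and each atom of the second family into two with slopes $\pm K\mathbf e_2$. All lifts remain horizontal. With all $h_i=1$, Lemma 3.8 gives
$$R=I+M\operatorname{diag}\big(r-1,\,1-\tfrac1r\big).$$
As $K,M\to\infty$, we have $R\to(1+\frac12\log\frac1n)I$ and $N\to\operatorname{diag}(\frac{1-n}2,\frac{1-n}2,n)$. The conclusion follows from Lemma 3.8 and the closedness of $\mathcal S_{\rm par}$. ∎

At finite thickness we replace (3.8) by two estimates from harmonic analysis. From now on all constants are universal, and $\mathcal M$ is the Hardy–Littlewood maximal operator in $\mathbb R^2$.

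- If $g$ is bounded and not almost everywhere zero, then $\|\log\mathcal Mg\|_{BMO}\le C$ (Coifman and Rochberg [7]).
- If $w\in H^1(\mathbb R^2;\mathbb R^2)$ and $b\in L^\infty$, then $|\int b\det\nabla w|\le C\|b\|_{BMO}\|\nabla w\|_2^2$ (Coifman, Lions, Meyer and Semmes [6], combined with $\mathcal H^1$–$BMO$ duality [8]).

The second estimate implies, for $b$ and $w$ periodic with respect to a square lattice, that
$$|\langle b\det\nabla w\rangle|\le C\|b\|_{BMO}\langle|\nabla w|^2\rangle.\tag{3.9}$$
To see this, scale the period to one and subtract the mean of $w$. Choose $\eta\in C_c^\infty$ with $\sum_{l\in\mathbb Z^2}\eta^2(\cdot+l)=1$. Then $\int b\det\nabla(\eta w)=\langle b\det\nabla w\rangle$, because the terms containing $\nabla(\eta^2)$ cancel when summed over the lattice. The Poincaré inequality gives (3.9).

*Proof of Theorem 2.5 i).* Extend the film periodically and dilate it so that its maximal thickness is one. This does not change $G$ or $N$, and the mean thickness becomes $1/\kappa$. Put
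$$u=u_{\mathbf e_3},\qquad\delta=\Big\langle\int|\nabla u|^2dx_3\Big\rangle=\frac{N_{33}}\kappa,\qquad\Lambda=\log\frac1\delta,\qquad E=\kappa\operatorname{tr}G^{-1}\ge2.$$
We may assume that $\Lambda>0$, and it suffices to prove that $\Lambda\le CE$.

For $i=1,2$ let $\varphi^i$ be the minimizer in (2.1) for $\xi^i=\kappa G^{-1}\mathbf e_i$, and set
$$j^i=\chi_Y(\xi^i+\nabla\varphi^i),\qquad J^i=\int(j^i)'\,dx_3,\qquad|j|^2=|j^1|^2+|j^2|^2.$$
The fields $j^i$ and $J^i$ are divergence free in $\mathbb R^3$ and $\mathbb R^2$ respectively. Moreover,
$$\langle J^i\rangle=\mathbf e_i,\qquad\langle|J^1|^2+|J^2|^2\rangle\le\Big\langle\int|j|^2dx_3\Big\rangle=E.$$
Thus $J^i=\mathbf e_i+\nabla^\perp w^i$, with $w$ periodic and $\langle|\nabla w|^2\rangle\le E$. The function $D=J^1\wedge J^2:=\det(J^1,J^2)$ has mean one.

*Step 1: if $\delta$ is small, the film is mostly dilute.* For $y\in\mathbb R^2$ let
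$$\theta(y)=\sup_z\big|Y\cap\big(B_1(y)\times(z,z+2)\big)\big|\in(0,\pi].$$
We test the equation $\Delta u=\partial_3\chi_Y$ with $\eta(x')\phi(x_3)$. Here $0\le\eta\le1$ is a standard cutoff, equal to one in $B_1(y)$ and supported in $B_2(y)$. The function $\phi$ rises linearly from $0$ to $1$ on $(z,z+2)$, returns linearly to $0$ over the length $H=16\pi/\theta(y)$, and vanishes elsewhere. Since the thickness is at most one, we get
$$\frac12\big|Y\cap\big(B_1(y)\times(z,z+2)\big)\big|-\frac{4\pi}H\le C\sqrt H\,\|\nabla u\|_{L^2(B_2(y)\times\mathbb R)}.$$
The supremum over $z$ of the left side is $\theta(y)/4$. Hence $\theta(y)^3\le C\int_{B_2(y)\times\mathbb R}|\nabla u|^2$, and therefore
$$\langle\theta^3\rangle\le C\delta.\tag{3.10}$$

*Step 2: the currents hardly cross where the film is dilute.* Fix an even $\zeta\in C_c^\infty(B_1(0))$ with $\int\zeta^2=1$. We claim that
$$|(\zeta^2*D)(y)|\le C\theta(y)^{1/4}\int_{B_1(y)\times\mathbb R}|j|^2.\tag{3.11}$$
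For $k\in\mathbb Z$ put $\phi_k(x_3)=(1-|x_3-k|)_+$ and
$$X^i_k=\zeta(\cdot-y)\int\phi_k\,(j^i)'\,dx_3,\qquad a_k^2=\int_{B_1(y)\times(k-1,k+1)}|j|^2.$$
Since $\operatorname{div}\int\phi_k(j^i)'dx_3=\int(\partial_3\phi_k)\,j^i_3\,dx_3$, we have $\|X_k^i\|_2+\|\operatorname{div}X_k^i\|_2\le Ca_k$. Consequently
$$\|\mathbb PX_k^i\|_4\le C\|\mathbb PX_k^i\|_{H^1}\le Ca_k.$$
Let $t_k(x')\le1$ be the length of the vertical section of $Y\cap\{|x_3-k|<1\}$ over $x'$. Its integral over $B_1(y)$ is at most $\theta(y)$. The Cauchy–Schwarz inequality in $x_3$ and Hölder's inequality in $x'$ give
$$\|X_k^i\|_{4/3}\le C\|t_k^{1/2}\|_{L^4(B_1(y))}\,a_k\le C\theta(y)^{1/4}a_k.$$

For fields in $L^2(\mathbb R^2;\mathbb R^2)$, the wedge product of two gradients has integral zero, and so does that of two divergence-free fields. Therefore
$$\Big|\int X_k^1\wedge X_m^2\Big|=\Big|\int\mathbb PX_k^1\wedge X_m^2+X_k^1\wedge\mathbb PX_m^2\Big|\le C\theta(y)^{1/4}a_ka_m.$$
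Each vertical section of $Y$ is a single interval of length at most one. Hence $X_k^1\wedge X_m^2=0$ when $|k-m|\ge3$. Since $\sum\phi_k=1$, summing over $|k-m|\le2$ proves (3.11).

*Step 3: conclusion.* Define
$$\psi=\min\Big\{1,\Big(2+\frac3\Lambda\log\mathcal M(\theta^3)\Big)_+\Big\},\qquad b=\zeta^2*\psi.$$
Then $0\le b\le1$ and $\|b\|_{BMO}\le C/\Lambda$. Where $\psi>0$ we have $\mathcal M(\theta^3)>\delta^{2/3}$. By (3.10) and the weak type maximal inequality, $\langle b\rangle=\langle\psi\rangle\le C\delta^{1/3}$. Where $\psi<1$ we have $\theta\le\delta^{1/9}$.

We write
$$1=\langle D\rangle=\langle(1-\psi)\,\zeta^2*D\rangle+\langle bD\rangle.$$
By (3.11), the first term is at most $C\delta^{1/36}E$. Since $|D-1-\det\nabla w|\le C|\nabla w|$, estimate (3.9) bounds the second term by
$$\langle b\rangle+C\langle b\rangle^{1/2}E^{1/2}+CE/\Lambda.$$
Recalling that $E\ge2$ and $\delta=e^{-\Lambda}$, we conclude that
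$$1\le CE\big(e^{-\Lambda/36}+\Lambda^{-1}\big)\le CE/\Lambda.\qquad∎$$

## References

[1] G. Alessandrini and V. Nesi, Univalent σ-harmonic mappings, *Arch. Ration. Mech. Anal.* 158 (2001), 155–171.

[2] G. Allaire, Homogenization and two-scale convergence, *SIAM J. Math. Anal.* 23 (1992), 1482–1518.

[3] G. Allaire and H. Maillot, H-measures and bounds on the effective properties of composite materials, *Port. Math.* 60 (2003), 161–192.

[4] K. Astala, T. Iwaniec, I. Prause and E. Saksman, Burkholder integrals, Morrey's problem and quasiconformal mappings, *J. Amer. Math. Soc.* 25 (2012), 507–531; arXiv:1012.0504.

[5] G. Carbou, Thin layers in micromagnetism, *Math. Models Methods Appl. Sci.* 11 (2001), 1529–1546.

[6] R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, *J. Math. Pures Appl.* 72 (1993), 247–286.

[7] R. Coifman and R. Rochberg, Another characterization of BMO, *Proc. Amer. Math. Soc.* 79 (1980), 249–254.

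[8] C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, *Acta Math.* 129 (1972), 137–193.

[9] D. Faraco, Milton's conjecture on the regularity of solutions to isotropic equations, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 20 (2003), 889–909.

[10] G. Gioia and R. D. James, Micromagnetics of very thin films, *Proc. R. Soc. Lond. A* 453 (1997), 213–223.

[11] Z. Huang, On the attainability of the singular Wiener bound, arXiv:2508.08208.

[12] G. W. Milton, *The Theory of Composites*, Cambridge University Press, 2002.

[13] M. Morini and V. Slastikov, Reduced models for ferromagnetic thin films with periodic surface roughness, arXiv:1705.01742.

[14] S. Müller and V. Šverák, Convex integration for Lipschitz mappings and counterexamples to regularity, *Ann. of Math.* 157 (2003), 715–742.

[15] V. Nesi, Quasiconformal mappings as a tool to study certain two-dimensional G-closure problems, *Arch. Ration. Mech. Anal.* 134 (1996), 17–51.

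[16] E. Schlömann, Demagnetizing fields in thin magnetic films due to surface roughness, *J. Appl. Phys.* 41 (1970), 1617.

[17] K. Schulgasser, Sphere assemblage model for polycrystals and symmetric materials, *J. Appl. Phys.* 54 (1983), 1380–1382.

[18] V. Slastikov, Micromagnetics of thin shells, *Math. Models Methods Appl. Sci.* 15 (2005), 1469–1487.

[19] J. F. Sturm and S. Zhang, On cones of nonnegative quadratic functions, *Math. Oper. Res.* 28 (2003), 246–267.

[20] S. Torquato and D. Chen, Multifunctional hyperuniform cellular networks: optimality, anisotropy and disorder, arXiv:1808.02553.

[21] O. A. Tretiakov, M. Morini, S. Vasylkevych and V. Slastikov, Engineering curvature-induced anisotropy in thin ferromagnetic films, *Phys. Rev. Lett.* 119 (2017), 077203; arXiv:1610.05574.
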